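\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ci}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\CI}[2]{[#1\ci #2]}
\newcommand{\CC}[1]{\mathcal{#1}}
\newcommand{\ing}{\square}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{The ten conditional Ingleton inequalities by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to symmetry, exactly ten inclusion-minimal sets of conditional independence
statements force the Ingleton inequality on four discrete random variables, and
exactly five of the resulting inequalities are essentially conditional. Boege
completed this classification with the help of a computer. We give a short,
self-contained proof which needs none. The decisive counterexample has seven
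atoms, each of probability $1/4$ or $1/16$. Four $2\times4$ tables supply all
other counterexamples and all five proofs of essential conditionality.
\end{abstract}

\section{Summary}

Let $X$ and $Y$ be independent fair bits. Put $Z=Y$ and $U=X$, unless $X=Y=1$,
in which case $Z$ and $U$ are two new independent fair bits. The non-zero
probabilities $p_{xyzu}$ are
\begin{equation}\label{eq:coins}\tag{$*$}
  p_{0000}=p_{0110}=p_{1001}=\tfrac14,\qquad
  p_{1100}=p_{1101}=p_{1110}=p_{1111}=\tfrac1{16}.
\end{equation}
This distribution satisfies $\CI XY$, $\CI X{Z|U}$, $\CI Y{U|Z}$ and
$\CI Z{U|XY}$, and its Ingleton expression is
\[
  \ing=\frac1{16}\log\frac{5^{15}}{2^{16}\,3^{12}}<0 .
\]
Studen\'y \cite{Studeny} asked whether these four statements allow a negative
value. Boege \cite{Boege} showed that they do, and he also decided the last open
case of essential conditionality. The present note uses \eqref{eq:coins} to give
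an elementary proof of the whole classification, which is the main theorem
of~\cite{Boege}.

\begin{theorem}
Up to the exchanges $X\leftrightarrow Y$ and $Z\leftrightarrow U$, the
inclusion-minimal sets of conditional independence statements which imply
$\ing\ge0$ for discrete random variables $X,Y,Z,U$ are the following ten:
\begin{align*}
  &(1.1)\quad \CI ZU        &&(2.1)\quad \CI XY\wedge\CI X{Y|Z}\\
  &(1.2)\quad \CI XZ        &&(2.2)\quad \CI X{Y|Z}\wedge\CI Y{U|Z}\\
  &(1.3)\quad \CI X{Z|Y}    &&(2.3)\quad \CI X{Z|U}\wedge\CI X{U|Z}\\
  &(1.4)\quad \CI X{Y|ZU}   &&(2.4)\quad \CI X{Z|U}\wedge\CI Z{U|X}\\
  &(1.5)\quad \CI X{Z|YU}   &&(2.5)\quad \CI X{Z|U}\wedge\CI Y{Z|U}.
\end{align*}
The inequalities with assumptions \textup{(2.1)--(2.5)} are essentially
conditional, and those with assumptions \textup{(1.1)--(1.5)} are not.
\end{theorem}

The counterexample in \cite{Boege} comes from a parametrization, numerical
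optimization and a search for rational points. It has denominator $693$ and is
certified by comparing two integers of more than $5000$ digits. The case
distinction there is checked by a SAT solver, and (2.5) is treated by random
search and power series. The validity of the inequalities, the other
counterexamples and the other four cases of essential conditionality are taken
from \cite{Studeny,KR}.

The proof below covers all of these parts and assumes only textbook properties
of entropy. Section~\ref{sec:ineq} proves the ten inequalities and reduces the
completeness of the list to five counterexamples, which are given in
Section~\ref{sec:constr}. Three of them depend on a parameter, and
Section~\ref{sec:ess} obtains essential conditionality by letting it grow.
Section~\ref{sec:rem} contains remarks, including the answer to a question from
\cite{Boege} on distributions without zero entries.

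\section{On conditional Ingleton inequalities}\label{sec:ineq}

\subsection{Ingleton expression and CI structures}

Random variables take finitely many values, logarithms are natural, and
juxtaposition forms tuples. We write
\[
  \Delta(A,B|K)=H(AK)+H(BK)-H(ABK)-H(K)
\]
for conditional mutual information. It is non-negative and vanishes exactly when
the conditional independence (CI) statement $\CI A{B|K}$ holds. The
\emph{Ingleton expression} is
\begin{align*}
  \ing={}&H(XZ)+H(XU)+H(YZ)+H(YU)+H(ZU)\\
         &-H(XY)-H(Z)-H(U)-H(XZU)-H(YZU).
\end{align*}
It is invariant under $X\leftrightarrow Y$ and $Z\leftrightarrow U$, and
\emph{symmetry} always refers to the group generated by these two exchanges.

As in \cite{Studeny,Boege}, a set of assumptions, or \emph{CI structure}, is a
subset of the $24$ elementary statements $\CI A{B|K}$, in which $A,B$ are two of
the four variables and $K$ is a subset of the other two. By the chain rule,
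every CI statement about disjoint tuples is a conjunction of elementary ones.
Call a CI structure \emph{sufficient} if $\ing\ge0$ for all distributions
satisfying its statements.

\subsection{Masks and the ten inequalities}

Mat\'u\v{s} and Studen\'y \cite{MS} found five identities, called \emph{masks}:
\begin{align}
  \ing&=\Delta(Z,U|X)+\Delta(Z,U|Y)+\Delta(X,Y)-\Delta(Z,U)\tag{M.1}\label{M1}\\
      &=\Delta(Z,U|Y)+\Delta(X,Z|U)+\Delta(X,Y)-\Delta(X,Z)\tag{M.2}\label{M2}\\
      &=\Delta(X,Y|Z)+\Delta(X,Z|U)+\Delta(Z,U|Y)-\Delta(X,Z|Y)\tag{M.3}\label{M3}\\
      &=\Delta(X,Y|Z)+\Delta(X,Y|U)+\Delta(Z,U|XY)-\Delta(X,Y|ZU)\tag{M.4}\label{M4}\\
      &=\Delta(X,Y|Z)+\Delta(X,Z|U)+\Delta(Z,U|XY)-\Delta(X,Z|YU).\tag{M.5}\label{M5}
\end{align}
They are verified by expanding $\Delta$. Each has a single negative term, so
(1.1)--(1.5) are sufficient.

Inequality (2.1) is due to Zhang and Yeung \cite{ZY}, (2.2) to Mat\'u\v{s}
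\cite{Matus99} and (2.5) to Studen\'y \cite{Studeny}, who proves all five.
Inequalities (2.3) and (2.4) are implicit in \cite{Matus07} and explicit in
\cite{KR}. We include proofs for completeness and claim no novelty for them.
They use the divergence argument of \cite{ZY}, conditional products as in
\cite{Studeny}, and the classical double Markov property (see \cite{CK}).

\begin{lemma}\label{lem:valid}
The assumptions \textup{(2.1)--(2.5)} are sufficient.
\end{lemma}

\begin{proof}
Write $p$ for the joint distribution and for its marginals, and discard values
of $X$, $Y$, $Z$ or $U$ which have probability zero.

\emph{Case} (2.1). Put
\[
  q=\frac{p(x,z,u)\,p(y,z,u)}{p(z,u)},\qquad
  r=\frac{p(x,z)\,p(y,z)\,p(x,u)\,p(y,u)}{p(x)\,p(y)\,p(z)\,p(u)},
\]
with $q=0$ where $p(z,u)=0$. Then $q$ is a distribution with the same $XZU$- and
$YZU$-marginals as $p$, and $r>0$ wherever $q>0$. The assumptions give
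$\sum_z p(x,z)p(y,z)/p(z)=p(x)p(y)$. Hence $\sum_z r=p(x,u)p(y,u)/p(u)$, and $r$
is a distribution too. No factor of $q$ or $r$ involves both $x$ and $y$, so the
logarithm of each factor has the same mean under $q$ as under $p$. Therefore
\[
  0\le\sum q\log(q/r)=\ing-\Delta(X,Y)=\ing .
\]

\emph{Cases} (2.2) \emph{and} (2.5). Replace $p$ by $p(x,z,u)\,p(y|z)$ in the
first case and by $p(x,y,u)\,p(z|u)$ in the second. By the assumptions this
preserves the marginals on $XY$, $XZU$ and $YZU$, and hence the value of $\ing$.
The new distribution satisfies (1.4) in the first case and (1.5) in the second.

\emph{Cases} (2.3) \emph{and} (2.4). By \eqref{M2} it is enough to show
$\Delta(X,Z)\le\Delta(X,Y)+\Delta(Z,U|Y)$. Under (2.3), let the random variable
$W$ be the conditional distribution of $X$ given $ZU$. Almost surely it equals
the conditional distribution of $X$ given $Z$, and also that given $U$. So $W$
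is a function of $Z$ and a function of $U$, and $\CI X{Z|W}$ holds. Thus
\[
  \Delta(X,Z)=\Delta(X,W)\le\Delta(X,Y)+H(W|Y)\le\Delta(X,Y)+\Delta(Z,U|Y).
\]
Under (2.4), let $W$ be the conditional distribution of $Z$ given $XU$. In the
same way $W$ is a function of $X$ and a function of $U$, and $\CI X{Z|W}$ holds.
Thus
\[
  \Delta(X,Z)=\Delta(W,Z)\le\Delta(W,Y)+\Delta(W,Z|Y)
  \le\Delta(X,Y)+\Delta(Z,U|Y).\qedhere
\]
\end{proof}

\subsection{Reduction to five CI structures}

The next lemma takes the place of the case analysis of \cite{Studeny} and of its
SAT verification in \cite{Boege}.

\begin{lemma}\label{lem:five}
Let $\CC M$ be a CI structure which contains no symmetric image of any of the
ten assumptions. Then, up to symmetry, $\CC M$ is a subset of one of
\begin{align*}
  \CC A&=\{\CI XY,\ \CI Z{U|X},\ \CI Z{U|Y},\ \CI Z{U|XY}\},\\
  \CC B&=\{\CI X{Y|Z},\ \CI X{Y|U},\ \CI Z{U|X},\ \CI Z{U|Y},\ \CI Z{U|XY}\},\\
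  \CC C&=\{\CI XY,\ \CI X{Z|U},\ \CI Z{U|Y},\ \CI Z{U|XY}\},\\
  \CC D&=\{\CI X{Y|Z},\ \CI X{Z|U},\ \CI Z{U|Y},\ \CI Z{U|XY}\},\\
  \CC L&=\{\CI XY,\ \CI X{Z|U},\ \CI Y{U|Z},\ \CI Z{U|XY}\}.
\end{align*}
\end{lemma}

\begin{proof}
The images of (1.1)--(1.5) are $1+4+4+1+4=14$ statements. The other ten are
$\CI XY$, the five members of $\CC B$, and the four images of $\CI X{Z|U}$.

Suppose that $\CC M$ contains no image of $\CI X{Z|U}$. If $\CI XY\notin\CC M$,
then $\CC M\subseteq\CC B$. If $\CI XY\in\CC M$, then $\CC M\subseteq\CC A$
by~(2.1).

Otherwise we may assume $\CI X{Z|U}\in\CC M$. Then (2.2)--(2.5) exclude, in this
order, $\CI X{Y|U}$, $\CI X{U|Z}$, $\CI Z{U|X}$ and $\CI Y{Z|U}$. If
$\CI Y{U|Z}\in\CC M$, then (2.2) and (2.4) also exclude $\CI X{Y|Z}$ and
$\CI Z{U|Y}$, so $\CC M\subseteq\CC L$. If not, then
$\CC M\subseteq\CC C\cup\CC D$, and (2.1) gives $\CC M\subseteq\CC C$ or
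$\CC M\subseteq\CC D$.
\end{proof}

\section{Construction of the distributions}\label{sec:constr}

We show that none of the five structures in Lemma~\ref{lem:five} is sufficient.

\subsection{Seven atoms for $\CC L$}

The distribution \eqref{eq:coins} satisfies $\CI XY$ and $\CI Z{U|XY}$ by
construction. If $U=1$, then $X=1$. If $U=0$, then $Z$ is a fair bit whatever
the value of $X$: it is $Y$ when $X=0$ and a new bit when $X=1$. This proves
$\CI X{Z|U}$. The distribution is invariant under the simultaneous exchange of
$X$ with $Y$ and $Z$ with $U$, so $\CI Y{U|Z}$ holds as well.

A marginal with probabilities $w_i/16$ has entropy $\log16-\frac1{16}\log\pi$,
where $\pi=\prod_i w_i^{w_i}$. The ten marginals occurring in $\ing$ are listed
below, those with a negative sign on the left.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
  \text{marginal}&w_i&\pi\\\hline
  XY&4,4,4,4&2^{32}\\
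  Z,\ U&10,6&2^{16}\,3^6\,5^{10}\\
  XZU,\ YZU&5,4,4,1,1,1&2^{16}\,5^5
\end{array}
\qquad
\begin{array}{l|l|l}
  \text{marginal}&w_i&\pi\\\hline
  ZU&5,5,5,1&5^{15}\\
  XZ,\ YU&6,4,4,2&2^{24}\,3^6\\
  XU,\ YZ&8,6,2&2^{32}\,3^6
\end{array}
\]
The terms $\log16$ cancel, and
\[
  \exp(16\,\ing)=\frac{2^{96}\,3^{12}\,5^{30}}{2^{112}\,3^{24}\,5^{15}}
  =\frac{5^{15}}{2^{16}\,3^{12}}
  =\frac12\Bigl(\frac{3125}{2592}\Bigr)^3
  <\frac12\Bigl(\frac54\Bigr)^3=\frac{125}{128}.
\]
Hence $\ing<0$.

\subsection{Four tables for $\CC A$, $\CC B$, $\CC C$ and $\CC D$}\label{sec:tables}

The other distributions are binary with $Z\le Y\le U$. Then $Y=0$ forces $Z=0$
and $Y=1$ forces $U=1$, so $\CI Z{U|Y}$ and $\CI Z{U|XY}$ hold automatically. We
describe such a distribution by a $2\times4$ table of weights with total $N$.
Its rows stand for $X=0,1$ and its columns $c_0,c_1,c_2,c_3$ for
\[
  (Z,Y,U)=(0,0,0),\ (0,0,1),\ (0,1,1),\ (1,1,1).
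\]

For a non-negative $2\times2$ matrix $M$ with total $m>0$, let $J(M)$ be $m$
times the mutual information of the distribution $M/m$. It is zero if the
columns of $M$ are proportional and positive otherwise. The quantity
$N\Delta(A,B|K)$ is the sum, over the values of $K$, of $J$ applied to the
weights of $AB$. Values of $K$ which fix $A$ or $B$ contribute nothing. Writing
matrices as pairs of columns, we get
\begin{align*}
  N\Delta(X,Y)&=J(c_0+c_1,\,c_2+c_3), & N\Delta(X,Z)&=J(c_0+c_1+c_2,\,c_3),\\
  N\Delta(X,Y|Z)&=J(c_0+c_1,\,c_2),   & N\Delta(X,Z|U)&=J(c_1+c_2,\,c_3),\\
  N\Delta(X,Y|U)&=J(c_1,\,c_2+c_3),   & N\Delta(X,Z|Y)&=J(c_2,\,c_3),\\
  N\Delta(X,Y|ZU)&=J(c_1,\,c_2),      & N\Delta(X,U|Z)&=J(c_0,\,c_1+c_2).
\end{align*}
In the following tables $n$ is any positive integer and $\parallel$ denotes
proportionality.
\[
\begin{array}{c|c|c|c|c}
  &\text{weights}&\text{relations}&\text{mask}&-N\,\ing\\\hline
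  \rule{0pt}{4.5ex}\CC A&\mat{n^2&0&n&0\\0&n&0&1}
    &c_0+c_1\parallel c_2+c_3
    &\text{\eqref{M1}}&J\mat{n^2&2n\\0&1}\\[3ex]
  \CC B&\mat{1&1&2&0\\0&1&1&1}
    &\begin{matrix}c_0+c_1\parallel c_2\\c_1\parallel c_2+c_3\end{matrix}
    &\text{\eqref{M4}}&J\mat{1&2\\1&1}\\[3ex]
  \CC C&\mat{n+1&0&1&n\\n-1&1&0&n}
    &\begin{matrix}c_0+c_1\parallel c_2+c_3\\c_1+c_2\parallel c_3\end{matrix}
    &\text{\eqref{M2}}&J\mat{n+2&n\\n&n}\\[3ex]
  \CC D&\mat{n&0&1&1\\0&n&1&n+1}
    &\begin{matrix}c_0+c_1\parallel c_2\\c_1+c_2\parallel c_3\end{matrix}
    &\text{\eqref{M3}}&J\mat{1&1\\1&n+1}
\end{array}
\]
The first two distributions also have $Z\le X\le U$, and therefore satisfy
$\CI Z{U|X}$. Together with the listed relations, this shows that each
distribution satisfies the CI structure named in its row. The three positive
terms of the indicated mask then vanish, and the negative term gives the last
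column. (For $\CC A$ the matrix holds the weights of $ZU$.) All four matrices
in that column are non-singular, so $\ing<0$ in every case.

By Lemmas \ref{lem:valid} and \ref{lem:five} and the masks, a CI structure is
therefore sufficient if and only if it contains a symmetric image of one of the
ten assumptions. None of the ten contains an image of another. This proves the
first part of the theorem.

\section{Classification of essentially conditional inequalities}\label{sec:ess}

\subsection{Essential conditionality}

Following Kaced and Romashchenko \cite{KR}, the inequality given by a sufficient
structure $\CC M$ is \emph{essentially conditional} if there are no constants
$\lambda_s\ge0$ for which
\[
  \ing+\sum_{s\in\CC M}\lambda_s\,\Delta(s)\ge0
\]
holds for all distributions. For (1.1)--(1.5) the masks show that $\lambda_s=1$
works. For (2.1)--(2.5) it suffices, as in \cite{KR,Boege}, to find a sequence
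of distributions with $\ing<0$ along which $\Delta(s)/\ing\to0$ for both
$s\in\CC M$. We need one standard estimate. Let $g(t)=t-1-\log t\ge0$.

\begin{lemma}\label{lem:J}
Let $M=(m_{ij})$ be a non-negative $2\times2$ matrix with total $m$, positive
row sums $r_0,r_1$ and positive column sums $s_0,s_1$. Put $e_{ij}=r_is_j/m$.
For every entry $m_{ij}>0$,
\[
  m_{ij}\,g\Bigl(\frac{e_{ij}}{m_{ij}}\Bigr)\le J(M)\le
  \frac{m\,(\det M)^2}{r_0r_1s_0s_1}.
\]
\end{lemma}

\begin{proof}
We have $J(M)=\sum_{i,j}\bigl(m_{ij}\log(m_{ij}/e_{ij})-m_{ij}+e_{ij}\bigr)$.
Each summand equals $m_{ij}\,g(e_{ij}/m_{ij})$, or $e_{ij}$ if $m_{ij}=0$, and
so is non-negative. This gives the lower bound. By $\log t\le t-1$, each summand
is at most $(m_{ij}-e_{ij})^2/e_{ij}=(\det M)^2/(m\,r_is_j)$. Summation gives
the upper bound.
\end{proof}

\subsection{The same tables for large $n$}

We apply Lemma~\ref{lem:J} to three of the tables in Section~\ref{sec:tables}
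and let $n\to\infty$.

\medskip\noindent\emph{Table $\CC A$ settles \textup{(2.1)}, \textup{(2.4)} and
\textup{(2.5)}.} The bottom right entry of the matrix for $-N\,\ing$ gives
$-N\,\ing\ge g\bigl((2n+1)/(n+1)^2\bigr)\to\infty$. On the other hand
$\Delta(X,Y)=\Delta(Z,U|X)=0$, and
\begin{align*}
  N\Delta(X,Y|Z)&=J\mat{n^2&n\\n&0}\le\frac{n(n+2)}{(n+1)^2}<1,\\
  N\Delta(Y,Z|U)=N\Delta(X,Z|U)&=J\mat{n&0\\n&1}\le\frac{2n+1}{2n+2}<1.
\end{align*}
The first equality in the second line holds because here $X,Y$ are independent
and identically distributed, $Z=\min(X,Y)$ and $U=\max(X,Y)$.

\medskip\noindent\emph{Table $\CC D$ settles \textup{(2.2)}.} The top left entry
gives $-N\,\ing\ge g\bigl(4/(n+4)\bigr)\to\infty$. We have $\Delta(X,Y|Z)=0$, and
the totals of $c_0,c_1,c_2$ yield
\[
  N\Delta(Y,U|Z)=J\mat{n&n\\0&2}\le\frac{2n+2}{n+2}<2 .
\]

\medskip\noindent\emph{Table $\CC C$ settles \textup{(2.3)}.} Since
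$g(1-\delta)\ge\delta^2/2$ for $0\le\delta<1$, the bottom right entry gives
\[
  -N\,\ing\ge n\,g\Bigl(1-\frac1{2n+1}\Bigr)\ge\frac{n}{2(2n+1)^2}\ge\frac1{18n}.
\]
We have $\Delta(X,Z|U)=0$ and
\[
  N\Delta(X,U|Z)=J\mat{n+1&1\\n-1&1}\le\frac{2n+2}{n^2(n+2)}<\frac2{n^2}.
\]
In every case the two ratios $\Delta(s)/\ing$ tend to zero. This completes the
proof of the theorem.\qed

\section{Remarks}\label{sec:rem}

\noindent(1) Table $\CC A$ with $n=1$ is the well-known four-atom violation of
the Ingleton inequality by the minimum and maximum of two fair bits.
Counterexamples for $\CC A$, $\CC B$, $\CC C$ and $\CC D$ were already given by
Studen\'y \cite{Studeny}, and no novelty is claimed for individual members of
our tables. Their purpose is to make one construction serve both parts of the
theorem.

\medskip\noindent(2) The search in \cite{Boege} uses the ten-atom support of
\cite[Example~5]{Studeny} and requires all ten atoms to be positive. After
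complementing $Y$ and $Z$, the distribution \eqref{eq:coins} occupies seven of
these ten atoms.

\medskip\noindent(3) It is asked in \cite[Section~5]{Boege} whether a
counterexample for $\CC L$ can avoid zero entries. A deformation of
\eqref{eq:coins} does so. Rename the values $0,1$ as $-1,+1$ and let $X,Y$ be
independent and uniform. Given $XY$, let $Z$ and $U$ be independent with means
\[
  a(3Y-X)-k(1+X\cdot Y)\quad\text{and}\quad a(3X-Y)-k(1+X\cdot Y),
\]
respectively. For $a=k=\frac14$ this is \eqref{eq:coins}, and for
$0<a,k<\frac14$ all sixteen atoms are positive. Reading juxtaposition inside
expectations as a product, we have $E[X]=0$, $E[Z]=E[U]=-k$ and
\[
  E[XU]=3a,\quad E[XZ]=-a,\quad E[ZU]=2k^2-6a^2,\quad E[XZU]=-4ak .
\]
Hence the covariance of $X$ and $Z$ given $U=u$ is a positive multiple of
\[
  E[XZ(1+uU)]\,E[1+uU]-E[X(1+uU)]\,E[Z(1+uU)]=a\,(18a^2-2k^2-1).
\]
By symmetry, all of $\CC L$ holds when $18a^2-2k^2=1$. Take
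$a=\frac16(t+\frac1{2t})$ and $k=\frac12(t-\frac1{2t})$ with $t$ rational and
slightly less than $1$. The distribution is then rational, binary and strictly
positive, and $\ing<0$ by continuity.

\medskip\noindent(4) The same passage asks for counterexamples arbitrarily close
to uniform. For binary variables there are none. Under $\CC L$, the mask
\eqref{M2} and the chain rule give $\ing=\Delta(Z,U)-\Delta(X,Z)-\Delta(Y,U)$.
If all $p(x|u)\ge\frac14$, then $p(x|u)$ is the average of the constant channel
$\frac12$ and the channel $2p(x|u)-\frac12$. Since $\CI X{Z|U}$ holds, convexity
of mutual information in the channel and data processing give
$\Delta(X,Z)\le\frac12\Delta(Z,U)$. Likewise $\Delta(Y,U)\le\frac12\Delta(Z,U)$
if all $p(y|z)\ge\frac14$. Both conditions hold near the uniform distribution,
so $\ing\ge0$ there.

\begin{thebibliography}{9}

\bibitem{Boege}
T.~Boege, \emph{No eleventh conditional Ingleton inequality},
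arXiv:2204.03971 (2022).

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.

\bibitem{KR}
T.~Kaced and A.~Romashchenko, \emph{Conditional information inequalities for
entropic and almost entropic points}, IEEE Trans.\ Inf.\ Theory \textbf{59}
(2013), 7149--7167; arXiv:1207.5742.

\bibitem{Matus99}
F.~Mat\'u\v{s}, \emph{Conditional independences among four random variables III:
Final conclusion}, Combin.\ Probab.\ Comput.\ \textbf{8} (1999), 269--276.

\bibitem{Matus07}
F.~Mat\'u\v{s}, \emph{Infinitely many information inequalities},
Proc.\ IEEE ISIT 2007, 41--44.

\bibitem{MS}
F.~Mat\'u\v{s} and M.~Studen\'y, \emph{Conditional independences among four
random variables I}, Combin.\ Probab.\ Comput.\ \textbf{4} (1995), 269--278.

\bibitem{Studeny}
M.~Studen\'y, \emph{Conditional independence structures over four discrete
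random variables revisited: conditional Ingleton inequalities}, IEEE Trans.\
Inf.\ Theory \textbf{67} (2021), 7030--7049; arXiv:2012.04092.

\bibitem{ZY}
Z.~Zhang and R.~W.~Yeung, \emph{A non-Shannon-type conditional inequality of
information quantities}, IEEE Trans.\ Inf.\ Theory \textbf{43} (1997),
1982--1986.

\end{thebibliography}

\end{document}
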